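\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}
\newtheorem{prop}[Th]{Proposition}
\newtheorem{obs}[Th]{Observation}
\newtheorem{quest}{Question}
\newcommand{\fm}{f_{\max}}

\title{Three geodesics and the exact face lengths\\ of maximal large girth graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every $\ell$, the largest possible length of a facial cycle in an edge-maximal plane graph of girth at least $\ell$; for $\ell\ge 10$ it is $3\ell-11$. The key step is that every such cycle is a union of at most three geodesics. On the orientable surface of genus $g$ the answer is $O(g\ell)$, and it is $(4+o(1))g\ell$ when both parameters grow. This settles questions of Axenovich, Kie{\ss}le, Sagdeev and Zhukovskii, and of P\'alv\"olgyi and Z\'olomy.
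\end{abstract}

\section{Introduction}

Let $\ell\ge3$. Call a finite graph embedded on a surface \emph{$\ell$-maximal} if its girth is at least $\ell$, and every new edge between two of its vertices would create a crossing or a cycle shorter than $\ell$. A \emph{facial cycle} is a cycle that forms the whole boundary walk of a face. Following Axenovich, Kie{\ss}le, Sagdeev and Zhukovskii \cite{AKSZ}, we write $\fm(\ell,\Sigma)$ for the largest length of a facial cycle in an $\ell$-maximal graph on the surface $\Sigma$, and $\fm(\ell)$ when $\Sigma$ is the plane. For example, $3$-maximal plane graphs are triangulations, so $\fm(3)=3$.

Any two vertices of a facial cycle of an $\ell$-maximal graph are at distance at most $\ell-2$, as otherwise they could be joined through the face \cite{AKSZ}. This is the only consequence of maximality that our upper bounds use. Regard the edges as segments of unit length, and call a shortest path a \emph{geodesic}, allowing it to end at the midpoint of an edge. Our first result describes the shape of a face.

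\begin{Th}\label{thm:three}
Let $C$ be a facial cycle in a plane graph of girth at least $\ell$. If any two vertices of $C$ are at distance at most $\ell-2$, then $C$ is the union of at most three geodesics.
\end{Th}

The proof is in Section \ref{sec:three}. In Section \ref{sec:exact} we use the structure found there to obtain our main result.

\begin{Th}\label{thm:exact}
We have
\[
\fm(\ell)=\begin{cases}
2\ell-3 & \text{if } 3\le \ell\le 6,\\
3\ell-9 & \text{if } 7\le \ell\le 9,\\
3\ell-11 & \text{if } \ell\ge 10.
\end{cases}
\]
\end{Th}

The values for $\ell\le6$ were known \cite{AKSZ,AUW}, and all the lower bounds are from \cite{AKSZ}. For $\ell\ge7$, the first upper bound was quadratic. P\'alv\"olgyi and Z\'olomy \cite{PZ} deduced a linear bound, with an unspecified constant, from their stabbing theorem for non-piercing regions. The best bound so far was $8\ell-13$ \cite{AKSZ}. It is asked in \cite{PZ} what the exact constant is, and whether the constructions of \cite{AKSZ} can be improved. By Theorem \ref{thm:exact}, the constant is $3$, and the constructions are optimal for every $\ell$.

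In Section \ref{sec:surf} we turn to other surfaces. Recall that the sphere with $g$ handles has Euler genus $2g$, and the sphere with $g$ crosscaps has Euler genus $g$.

\begin{Th}\label{thm:surf}
There is an absolute constant $K$ such that for every connected closed surface $\Sigma$ of Euler genus $\gamma\ge1$ and every $\ell\ge6$,
\[
(2\gamma+2)(\ell-4)\le \fm(\ell,\Sigma)\le \bigl(2\gamma+K\sqrt{\gamma}\,\log(\gamma+1)\bigr)\ell .
\]
The upper bound holds for all $\ell\ge3$.
\end{Th}

For $g$ handles or crosscaps, the bounds of \cite{AKSZ} were $g(\ell-5)\le\fm(\ell,\Sigma)\le24(2g+1)\ell^2$. For $g$ handles, a bound $c_g\ell$ with some constant $c_g$ was proved in \cite{PZ}. Axenovich et al.\ asked whether $O(g\ell)$ holds. Theorem \ref{thm:surf} confirms this and also gives the leading constant: $\fm(\ell,\Sigma)=(2+o(1))\gamma\ell$ as $\gamma,\ell\to\infty$.

\medskip
\noindent\emph{Remarks.}
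Our planar proof does not use stabbing by points. Even a four-point stabbing theorem would give only $7\ell-7$ by the method of \cite{PZ}. Instead, we encode the distances along the face by a chord diagram. This encoding is a form of the well-known unit Monge property of facial distances; see \cite{OS,AGMW,MWW}. Two uncrossing arguments come from \cite{AKSZ}: Lemma \ref{lem:four} adapts the final step in the proof of the bound $8\ell-13$, and Lemma \ref{lem:band} is a quantitative version of Lemma 4 of that paper.

For Theorem \ref{thm:surf} we keep the plan of \cite{PZ}, which is to cover the face by few balls and to count the arcs of the resulting partition. We do the counting by Euler's formula in place of Davenport--Schinzel sequences, and we show that $o(\gamma)$ balls are enough. Coverings by a bounded number of balls were studied earlier in planar, surface-embedded and minor-free graphs \cite{CEV,BC,BCEJLMP}.

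\section{Proof of Theorem \ref{thm:three}}\label{sec:three}

Let $G$ be the graph, which we may take to be connected, and let $m$ be the length of $C$. Subdivide each edge of $G$ once. This gives a bipartite graph $H$ of girth at least $2\ell$, in which $C$ becomes a facial cycle $D$ with $2m$ edges. We call the vertices of $G$ \emph{original}. From now on, lengths $|\cdot|$ and distances $d(\cdot,\cdot)$ are measured in $H$. Two vertices of $D$ are at distance at most $2\ell-2$. The bound improves to $2\ell-3$ if one of them is original, and to $2\ell-4$ if both are.

Orient $D$. For a vertex $x$ of $D$, let $x+1$ and $x-1$ be the next and the previous vertex, and let $x^+$ and $x^-$ be the edges joining $x$ to them. The \emph{arc} $[x,y]$ is the path that follows $D$ forward from $x$ to $y$; it is a single vertex if $x=y$. Girth and planarity enter through two standard facts.

\begin{obs}\label{obs:basic}
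\emph{(i)} A closed walk of $H$ that uses some edge exactly once has length at least $2\ell$. In particular, two different paths with the same ends have total length at least $2\ell$.

\emph{(ii)} If $x,x',y,y'$ lie on $D$ in this cyclic order, coincidences being allowed, then every walk from $x$ to $y$ meets every walk from $x'$ to $y'$.
\end{obs}

Deleting two edges from $D$ leaves two arcs, which we call the \emph{sides} of this pair of edges. The pair \emph{separates} two vertices, or two arcs, if they lie in different sides.

\begin{lemma}\label{lem:chords}
The edges of $D$ can be partitioned into $m$ pairs, called \emph{chords}, so that for all $x,y\in D$ the distance $d(x,y)$ is the number of chords separating $x$ from $y$.
\end{lemma}

\begin{proof}
Let $e=uv$ be an edge of $D$. As $H$ is bipartite, its vertex set is split into two \emph{halves}: the set $W_u$ of vertices closer to $u$, and the set $W_v$ of vertices closer to $v$. Every shortest path from a vertex of $W_u$ to $u$ stays in $W_u$, and likewise for $v$. Hence both halves are connected, and by Observation \ref{obs:basic}(ii) each of them meets $D$ in an arc. So exactly one edge $e^*\ne e$ of $D$ joins the two halves.

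An edge $xy$ joins the halves if and only if $d(u,x)+d(v,y)\ne d(u,y)+d(v,x)$. This condition is symmetric in the two edges, so $e^{**}=e$. The chords are the pairs $\{e,e^*\}$, and their sides are the traces of the halves on $D$.

Now fix $x$ and move $y$ across an edge $e$ of $D$. Then $d(x,y)$ increases by one if $y$ leaves the side of $\{e,e^*\}$ containing $x$, and it decreases by one otherwise. The number of separating chords changes in the same way, and both quantities vanish at $y=x$.
\end{proof}

The two edges of a chord are called \emph{partners}, and by a \emph{side} we now always mean a side of a chord. By Lemma \ref{lem:chords}, an arc is a geodesic if and only if it contains no two partners.

\begin{lemma}\label{lem:four}
Let $e_1,e_2,e_3,e_4$ be edges of $D$ in this cyclic order, such that $\{e_1,e_3\}$ and $\{e_2,e_4\}$ are chords. It is impossible that for every $i$ some side contains $e_i$ but no endpoint of $e_{i-1}$ or $e_{i+1}$. (Indices are taken modulo $4$.)
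\end{lemma}

\begin{proof}
Suppose that such sides exist. Let $V_i$ be the side of the chord $\{e_{i-1},e_{i+1}\}$ that contains $e_i$, and let $P_i$ be a shortest path from the first vertex of $V_i$ to its last vertex. Every such shortest path stays in the half containing $V_i$. Thus $P_{i-1}$ and $P_{i+1}$ are disjoint, and neither of them uses $e_i$. The path $P_i$ avoids $e_i$ as well, because some chord separates the endpoints of $e_i$ from both ends of $P_i$.

By Observation \ref{obs:basic}(ii), we can pick a vertex $w_i\in P_i\cap P_{i+1}$ for each $i$. We claim that $w_{i-1}$ precedes $w_i$ on $P_i$. Suppose not. The path $P_i$ starts in $V_{i-1}$, and from $w_i$ one can reach $V_{i+1}$ along $P_{i+1}$. So by Observation \ref{obs:basic}(ii), $P_i$ meets $P_{i-1}$ before $w_i$, and then it meets $P_{i-1}$ again in $w_{i-1}$. Rerouting $P_{i-1}$ along $P_i$ between these two vertices gives a shortest path between the ends of $V_{i-1}$ through $w_i$. But $w_i$ lies in the other half, a contradiction.

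Hence $w_{i-1}$ and $w_i$ cut $P_i$ into an initial, a middle and a final part. The edge $e_i$, the initial part of $P_{i+1}$, the middle part of $P_i$ and the final part of $P_{i-1}$ form a closed walk that uses $e_i$ exactly once. Summing over $i$, we get
\[
8\ell\le 4+\sum_i|P_i|\le 4+4(2\ell-2),
\]
which is false.
\end{proof}

If every edge of $D$ is the partner of the opposite edge, then $D$ is the union of two geodesics, and $m=d(x,x+m)\le 2\ell-3$ for an original vertex $x$. So Theorem \ref{thm:three} and the upper bound of Theorem \ref{thm:exact} hold in this case, and we exclude it until the end of Section \ref{sec:exact}.

Call a pair $(x,y)$ of vertices of $D$ a \emph{peak} if moving either vertex by one step along $D$, in either direction, decreases their distance. Equivalently, each of the edges $x^\pm,y^\pm$ belongs to a chord separating $x$ from $y$. A \emph{band of width $\mu\ge0$} is a maximal sequence of pairs $(x+j,y+j)$, $0\le j\le\mu$, such that $(x+j)^+$ and $(y+j)^+$ are partners for $0\le j<\mu$. By Lemma \ref{lem:chords}, all pairs of a band are at the same distance. The arcs $[x,x+\mu]$ and $[y,y+\mu]$ share no edge and do not cover $D$, since either would lead to the excluded case. In particular, every pair of distinct vertices lies in a finite band.

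\begin{lemma}\label{lem:band}
If the first and the last pair of a band of width $\mu$ are peaks, and its pairs are at distance $\delta$, then $\mu\ge2\ell-\delta$.
\end{lemma}

\begin{proof}
Let $(x,y)$ be the first and $(x',y')$ the last pair. There are two different shortest paths from $x$ to $y$, so $\delta\ge\ell$. We may therefore assume that $\mu<\ell$.

One of the arcs $[x',y]$ and $[y',x]$ has an edge, say $[x',y]$. The partner of $y^-$ then lies in $[y',x]$, because $(x,y)$ is a peak. This partner is not $x^-$, because the band is maximal. So $[y',x]$ has at least two edges, and by the same argument so does $[x',y]$.

As $x^-$ and $y^-$ belong to different chords, both separating $x$ from $y$, we have $d(x-1,y-1)=\delta-2$. Hence there is a shortest path $P$ from $x$ to $y$ that starts with $x^-$ and ends with $y^-$. Similarly, there is a shortest path $P'$ from $x'$ to $y'$ that starts with $(x')^+$ and ends with $(y')^+$. The vertices $x-1,x'+1,y-1,y'+1$ are in this cyclic order, so $P$ and $P'$ have a common inner vertex $o$.

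The path $P'$ does not use $x^-$. This is clear if $\mu=0$. If $\mu>0$ and $P'$ passed through $x$, then its part from $x'$ to $x$ and the arc $[x,x']$ would be different paths of total length at most $2\mu<2\ell$. In the same way, $P'$ does not use $y^-$.

Thus the arc $[x,x']$ and the parts of $P$ and $P'$ before $o$ form a closed walk that uses $x^-$ exactly once. The arc $[y,y']$ and the parts after $o$ form one that uses $y^-$ exactly once. Their total length is $2\delta+2\mu$, so $2\delta+2\mu\ge4\ell$.
\end{proof}

\begin{cor}\label{cor:band}
Any two vertices of $D$ are at distance at most $2\ell-3$. Consequently, a band consisting of peaks has width at least $3$.
\end{cor}

\begin{proof}
A pair at distance $2\ell-2$ maximizes the distance, so its band consists of peaks and has width at least $2$. As the distance is even, one pair of this band consists of two original vertices. These are at distance at most $2\ell-4$, a contradiction.
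\end{proof}

\begin{lemma}\label{lem:connect}
Let $I=[a,b]$ and $I'=[u,v]$ be disjoint arcs. Suppose that each of the edges $a^-,b^+,u^-,v^+$ belongs to a chord separating $I$ from $I'$, and that neither $\{a^-,u^-\}$ nor $\{b^+,v^+\}$ is a chord. Then at least three chords join an edge of $I$ to an edge of $I'$.
\end{lemma}

\begin{proof}
Take a pair $(x,y)\in I\times I'$ at the largest distance. Every such pair is a peak: a step inside $I$ or $I'$ decreases the distance by maximality and parity, and a step out of them decreases it by assumption.

Suppose that $x^+$ and $y^+$ are partners. If $x=b$, then their chord separates $I$ from $I'$, so $y^+$ is not an edge of $I'$. Then $y=v$, which is excluded. Hence $x\ne b$, and similarly $y\ne v$. The same argument applies backward, so the band of $(x,y)$ stays in $I\times I'$. It therefore consists of peaks, and Corollary \ref{cor:band} applies.
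\end{proof}

We are ready to prove the theorem. Let $k$ be the least number of vertices of $D$ that meet every side. A set of vertices meets every side exactly when it cuts $D$ into geodesics, so we have to show that $k\le3$. Assume that $k\ge3$.

A side is \emph{minimal} if it contains no other side, or equivalently, if it is a geodesic. The \emph{entry} and the \emph{exit} of a side $[x,y]$ are the edges $x^-$ and $y^+$. The two sides of a chord cannot both be minimal, as then their first vertices would cut $D$ into two geodesics. Hence
\begin{equation}\label{eq:entry}
\text{no edge is both the entry of a minimal side and the exit of a minimal side.}
\end{equation}

Choose $p_1,\dots,p_k$ meeting every side, numbered in cyclic order. We may assume that for each $i$ the family of minimal sides containing $p_i$ is inclusion-maximal among all vertices of $D$. Let $O_i=[a_i,b_i]$ be the longest arc through $p_i$ that contains no entry or exit of a minimal side. These arcs have the following properties.
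\begin{itemize}
\item[(O1)] A minimal side either contains $O_i$ or is disjoint from it, and it contains some $O_i$.
\item[(O2)] The edge $a_i^-$ is the entry of a minimal side, and $b_i^+$ is the exit of a minimal side.
\item[(O3)] For each $i$, some minimal side $S_i$ contains $O_i$ and is disjoint from all the other $O_j$.
\end{itemize}
Here (O1) is immediate, and (O3) follows from the minimality of $k$. For (O2), note that if $a_i^-$ were an exit and not an entry, then $a_i-1$ would lie in a strictly larger family of minimal sides than $p_i$. The case of $b_i^+$ is symmetric.

Suppose that $k\ge4$. The side $S_2$ lies strictly between $O_1$ and $O_3$, and $S_4$ lies strictly between $O_3$ and $O_1$. So no minimal side contains both $O_1$ and $O_3$. By (O1), (O2) and \eqref{eq:entry}, Lemma \ref{lem:connect} applies to $O_1$ and $O_3$, and gives a chord $\{e_1,e_3\}$ with $e_1$ in $O_1$ and $e_3$ in $O_3$. In the same way, we get a chord $\{e_2,e_4\}$ with $e_2$ in $O_2$ and $e_4$ in $O_4$. The sides $S_1,\dots,S_4$ now contradict Lemma \ref{lem:four}. This proves Theorem \ref{thm:three}. \qed

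\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}

We first recall the constructions of \cite{AKSZ}. The cycle of length $2\ell-3$ is $\ell$-maximal. For $7\le\ell\le9$, so is the union of a cycle of length $3\ell-9$ and a cycle of length $9$ that share three vertices, equally spaced on both. For $\ell\ge10$, cut a cycle into three paths of lengths $\ell-4$, $\ell-4$ and $\ell-3$, and join the three cutting points to a common center by paths of length $2$; this graph is also $\ell$-maximal. All these graphs are $2$-connected, so the value of $\fm(\ell)$ is the same if one requires $2$-connectivity, as is done in \cite{PZ}.

For the upper bound we keep the notation of Section \ref{sec:three}. If $k=2$, then $m\le2\ell-3$ by Corollary \ref{cor:band}, and we are done. So let $k=3$, and take indices modulo $3$. It suffices to show that $m\le3\ell-9$, and that $m\le 3\ell-11$ when $\ell\ge10$.

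The arc $[a_i,b_{i+1}]$ is a geodesic, since otherwise it would contain a minimal side in its interior, contradicting (O1). Let $\alpha_i$ be its length, and let $\alpha_i+M_i$ be the largest length of a geodesic arc containing it. By Corollary \ref{cor:band}, $\alpha_i+M_i\le2\ell-3$.

\begin{lemma}\label{lem:slide}
There is a band of width at least $3$ such that for each of its pairs $(x,y)$, the arc $[x,y]$ is a geodesic containing $[a_i,b_{i+1}]$. In particular, $M_i\ge3$.
\end{lemma}

\begin{proof}
Let $[x,y]$ be a longest geodesic arc containing $[a_i,b_{i+1}]$. It cannot be extended in either direction, so $(x,y)$ is a peak. Suppose that $x^+$ and $y^+$ are partners. Then $[x+1,y]$ is a minimal side with entry $x^+$. So $x^+$ is not an edge of $O_i$, and by (O2) and \eqref{eq:entry} it is not $b_i^+$. Hence $x\ne a_i$, and $[x+1,y+1]$ is again a longest geodesic arc containing $[a_i,b_{i+1}]$. The same holds backward. Thus the band of $(x,y)$ consists of peaks, and Corollary \ref{cor:band} applies.
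\end{proof}

Put $\omega=|O_1|+|O_2|+|O_3|$, where lengths count edges. The three arcs $[a_i,b_{i+1}]$ cover the edges of the $O_i$ twice and all other edges of $D$ once. Therefore
\begin{equation}\label{eq:main}
2m=\alpha_1+\alpha_2+\alpha_3-\omega\le 6\ell-9-(M_1+M_2+M_3+\omega).
\end{equation}
By Lemma \ref{lem:slide}, this gives $m\le3\ell-9$, which completes the proof for $\ell\le9$.

For the rest of the section, suppose for a contradiction that $\ell\ge10$ and $m\ge3\ell-10$. Then \eqref{eq:main} yields
\begin{equation}\label{eq:eleven}
M_1+M_2+M_3+\omega\le11,\qquad\text{and so}\qquad M_i\le5,\quad\omega\le2 .
\end{equation}
We will show that the chord diagram is nearly that of the constructions above. This will produce a short odd cycle, except in one case that we handle by counting.

Let $R_i=[b_i,a_{i+1}]$ be the arc between $O_i$ and $O_{i+1}$. Let $\Gamma_i$ be the set of chords that have a minimal side containing $[a_i,b_{i+1}]$. It includes the chords of the band from Lemma \ref{lem:slide}. By (O3), these minimal sides avoid $O_{i+2}$, so their entries lie in $R_{i-1}$ and their exits lie in $R_{i+1}$. None of them contains another, so their entries $s_1,\dots,s_r$ and their exits $t_1,\dots,t_r$ come in the same order. For the same reason, (O2) gives $s_r=a_i^-$ and $t_1=b_{i+1}^+$. The edges of $D$ from $s_1$ to $s_r$ form the \emph{entry block} of $\Gamma_i$, and those from $t_1$ to $t_r$ form its \emph{exit block}.

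\begin{prop}\label{prop:blocks}
Each block of $\Gamma_i$ has at most $M_i$ edges, and at most $M_i$ chords have an edge in one of the two blocks. If $|\Gamma_i|=3$, then the blocks consist only of the edges of these three chords.
\end{prop}

\begin{proof}
For $j<r$, let $\sigma_j$ be the total number of edges strictly between $s_j$ and $s_{j+1}$ or strictly between $t_j$ and $t_{j+1}$. The arc strictly between $s_j$ and $t_{j+1}$ is a geodesic. Indeed, a minimal side in its interior would have to start between $s_j$ and $s_{j+1}$ and end between $t_j$ and $t_{j+1}$, giving a further member of $\Gamma_i$. This arc contains $[a_i,b_{i+1}]$ and at least $r+\sigma_j$ more edges, so $r+\sigma_j\le M_i\le5$.

By Lemma \ref{lem:slide}, $r\ge3$ and at least two of the $\sigma_j$ vanish. Hence all of them vanish if $r=3$ or $r=5$, and at most one is nonzero if $r=4$. In every case $r+\sum_j\sigma_j\le M_i$, and the claims follow.
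\end{proof}

Since $[a_i,b_{i+1}]$ is a geodesic, the partner of an edge of $R_i$ lies in $R_{i-1}$, in $R_{i+1}$ or in $O_{i+2}$. We call the edge \emph{backward}, \emph{forward} or \emph{opposite}, respectively.

The arc $R_i$ begins with the exit block of $\Gamma_{i-1}$. Each edge of this block lies in the minimal side starting at $a_{i-1}$, or is its exit. That side contains $O_{i+2}=O_{i-1}$ and $R_{i-1}$, so the edge is forward. Symmetrically, $R_i$ ends with the entry block of $\Gamma_{i+1}$, all of whose edges are backward. Let $J_i$ be the part of $R_i$ between these two blocks.

\begin{prop}\label{prop:order}
The arc $J_i$ contains both backward and forward edges, and all its backward edges precede all its forward edges.
\end{prop}

\begin{proof}
For each $j$, exactly $m-\alpha_{j+1}$ chords have no edge in the geodesic $[a_{j+1},b_{j+2}]$, and each of them joins $R_{j-1}$ to $R_j$. Their number is at least $(3\ell-10)-(2\ell-6)\ge6$. So $R_i$ has at least six backward and at least six forward edges. A block has at most five edges, so both kinds occur in $J_i$.

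Suppose that a forward edge $f$ precedes a backward edge $f'$ in $J_i$, and let $I'$ be the arc strictly between them. The chords of $f$ and $f'$ separate $I'$ from $O_{i+2}$. So do the chords of $a_{i+2}^-$ and $b_{i+2}^+$, because the partners of these edges lie in the blocks at the beginning and at the end of $R_i$, respectively. In particular, these partners differ from $f$ and $f'$. Lemma \ref{lem:connect} now gives $|O_{i+2}|\ge3$, contradicting $\omega\le2$.
\end{proof}

Let $w_i$ be the first vertex of the first forward edge of $J_i$. The edge $w_i^-$ is backward or opposite. So neither the chord of $w_i^-$ nor that of $w_i^+$ separates $w_i$ from $a_{i+2}$, and both neighbors of $w_i$ on $D$ are farther from $a_{i+2}$ than $w_i$ is. Hence $w_i$ has a third neighbor, and it is an original vertex.

The vertices $w_1,w_2,w_3$ cut $D$ into the arcs $A_i=[w_{i-1},w_i]$, where $O_i\subset A_i$. Let $c_i$ be the number of chords with both edges in $A_i$, and let $n_i$ be the number of chords joining $A_i$ to $A_{i+1}$. The chords of $\Gamma_i$ join $A_i$ to $A_{i+1}$, so $n_i\ge3$.

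A chord with no edge in a block or in an arc $O_j$ joins a forward edge of some $J_{i-1}$ to a backward edge of $J_i$. By Proposition \ref{prop:order}, both of these edges lie in $A_i$. Thus Proposition \ref{prop:blocks} and \eqref{eq:eleven} give
\[
N:=n_1+n_2+n_3\le M_1+M_2+M_3+\omega\le11 .
\]
The distance $d(w_{i-1},w_i)=n_{i-1}+n_i$ is even, since both vertices are original. So the $n_i$ have the same parity. They cannot all be even, as then $N\ge12$, and therefore $N$ is odd. Three shortest paths between $w_1,w_2,w_3$ form a closed walk of length $2N$ in $H$, that is, of odd length $N$ in $G$. This walk contains a cycle, so $N\ge\ell\ge10$.

It follows that $N=11$, and we may assume that $n_3=n_1=3$ and $n_2=5$. In particular, $|\Gamma_3|=|\Gamma_1|=3$.

Let $Q$ be the arc from the first vertex of the entry block of $\Gamma_1$ to $b_2$. It consists of a minimal side and its entry, so it is a geodesic. An edge of $A_1\cup A_2$ outside $Q$ is of one of three kinds:
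\begin{itemize}
\item a forward or opposite edge of $J_3$, whose partner is in $R_1\cup O_2$;
\item an edge of the exit block of $\Gamma_1$, whose partner is in the entry block by Proposition \ref{prop:blocks};
\item a backward or opposite edge of $J_2$, whose partner is in $R_1\cup O_1$.
\end{itemize}
In each case the partner lies in $Q$. So every chord that is not contained in $A_3$ has an edge in $Q$, whence $m-c_3\le|Q|\le2\ell-3$. The same argument for $\Gamma_3$ gives $m-c_2\le2\ell-3$.

Finally, the ends of $A_1$ are at distance $n_3+n_1=6$, and $|A_1|=2c_1+6$. The arc $A_1$ is longer than $6$, because it contains two blocks and the edge $w_3^+$. Observation \ref{obs:basic}(i) then gives $2c_1+12\ge2\ell$. Altogether,
\[
m=c_1+c_2+c_3+11\ge(\ell-6)+2(m-2\ell+3)+11,
\]
that is, $m\le3\ell-11$. This contradiction completes the proof of Theorem \ref{thm:exact}. \qed

\section{Face lengths on other surfaces}\label{sec:surf}

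In this section we prove Theorem \ref{thm:surf}, starting with the construction.

\begin{prop}
If $\gamma\ge1$ and $\ell\ge6$, then $\fm(\ell,\Sigma)\ge(2\gamma+2)(\ell-4)$.
\end{prop}

\begin{proof}
The multigraph with two vertices $a,b$ and $\gamma+1$ parallel edges can be embedded on $\Sigma$ with a single face, which is a disk. In the orientable case, identify the opposite sides of a $(2\gamma+2)$-gon by translations. In the non-orientable case, start from one edge on the sphere, and $\gamma$ times put a crosscap into the face and draw a new edge from $a$ to $b$ through it. The face has $2\gamma+2$ corners, alternately at $a$ and at $b$.

Inside the face, draw a cycle $C$ made of $2\gamma+2$ \emph{segments}, each a path of length $\ell-4$. Join the ends of the segments to the corners, in order, and delete the parallel edges. The resulting graph consists of two disjoint stars and the segments, each of which joins the two stars. So every cycle uses a positive even number of segments. If it uses two, then it also uses at least two star edges, and its length is at least $2\ell-6\ge\ell$. Otherwise its length is at least $4(\ell-4)\ge\ell$.

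Any two vertices of $C$ lie on a closed walk made of two segments and at most four star edges, so their distance is at most $\ell-2$. Now add edges until the graph is $\ell$-maximal. None of them can be drawn inside $C$, so $C$ remains facial.
\end{proof}

For the upper bound, let $C$ be a facial cycle of length $m$ in an $\ell$-maximal graph on $\Sigma$. Replacing the face by a disk does not increase the Euler genus, so we may assume that it is a disk. Define $H$ and $D$ by subdividing the component of $C$, as in Section \ref{sec:three}. Let $B(x)$ be the set of vertices of $H$ at distance at most $\rho=\ell-1$ from $x$. Any two vertices of $D$ are at distance at most $2\rho$.

Fix a linear order on the vertices of $H$. For a nonempty vertex set $Z$, assign each vertex to its nearest element of $Z$, breaking ties by this order. The vertices assigned to $z$ form the \emph{cell} of $z$. Cells are connected, since a shortest path from a vertex of the cell to $z$ stays in the cell.

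\begin{lemma}\label{lem:euler}
At most $2\gamma+2|Z|-2$ edges of $D$ have their ends in different cells.
\end{lemma}

\begin{proof}
Let $n>0$ be the number of these edges. Deleting them leaves $n\ge2$ arcs, each inside a cell. Put a new vertex in the face and join it to one vertex of each arc. Contract a spanning tree of every cell that meets $D$, and delete all other vertices and all old edges. We obtain a connected bipartite multigraph with $n$ edges and at most $|Z|+1$ vertices. Consecutive edges at the new vertex lead to different cells, so every facial walk has length at least $4$. Euler's formula gives $|Z|+1-n+n/2\ge2-\gamma$.
\end{proof}

Next we hit the sets $B(x)$, $x\in D$, by few vertices. We use the scheme of Alon and Kleitman \cite{AK}, together with Clarkson--Shor sampling \cite{CS} as in \cite{BCEJLMP,PZ}. The last step is the following form of the $\varepsilon$-net theorem.

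\begin{Th}[\cite{HW,BEHW}]\label{thm:net}
Let $\mathcal F$ be a family of subsets of a finite probability space, each of measure at least $\varepsilon$. Suppose that $\mathcal F$ has at most $\pi(s)$ different traces on any set of at most $s$ points. If $t\ge8/\varepsilon$ is an integer and $2\pi(2t)2^{-\varepsilon t/2}<1$, then $\mathcal F$ can be hit by at most $t$ points.
\end{Th}

\begin{lemma}\label{lem:cover}
Some set of $O(\sqrt\gamma\,\log(\gamma+1))$ vertices meets $B(x)$ for every $x\in D$.
\end{lemma}

\begin{proof}
Put $q=\lceil18+4\sqrt\gamma\,\rceil$ and $\varepsilon=1/(2q)$. We claim that for every probability measure $\nu$ on the vertices of $D$, some vertex $z$ of $H$ has $\nu(B(z))\ge\varepsilon$.

Suppose not. For any $x,y\in D$, fix a shortest path between them and a vertex $z(x,y)\in B(x)\cap B(y)$ on it. Choose $x_1,\dots,x_q$ independently according to $\nu$. Call a pair $\{i,j\}$ \emph{exclusive} if $x_h\notin B(z(x_i,x_j))$ for all $h\ne i,j$. Each pair is exclusive with probability at least $1-q\varepsilon=1/2$.

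Let $\{i,j\}$ be exclusive, let $z=z(x_i,x_j)$, and let $v$ lie on the fixed path between $x_i$ and $z$. For $h\ne i,j$ we have
\[
d(x_h,v)>\rho-d(v,z)\ge d(x_i,v).
\]
The same holds on the other part of the path, with $x_j$ in place of $x_i$. So for $Z=\{x_1,\dots,x_q\}$, the path is covered by the cells of $x_i$ and $x_j$. If $x_i\ne x_j$, then these cells are adjacent. Moreover, no other $x_h$ equals $x_i$ or $x_j$. Hence the exclusive pairs with $x_i\ne x_j$ give distinct edges of a simple minor of $H$ on at most $q$ vertices, and by Euler's formula there are at most $3q+3\gamma$ of them. The exclusive pairs with $x_i=x_j$ are pairwise disjoint, so there are at most $q$ of those. Taking expectations, we get $q(q-1)/4\le4q+3\gamma$, contrary to the choice of $q$. This proves the claim.

By the minimax theorem, there is a probability measure on the vertices of $H$ under which every $B(x)$, $x\in D$, has measure at least $\varepsilon$.

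To bound the number of traces, take a set $S$ of $s$ vertices. For $x\in D$, order $S$ by the distance from $x$, breaking ties as before. By Lemma \ref{lem:euler} with $|Z|=2$, two given elements of $S$ change their relative order at most $2\gamma+2$ times as $x$ goes around $D$. So at most $(\gamma+1)s^2$ orders occur. The trace $B(x)\cap S$ is an initial segment of the order, and thus we can take $\pi(s)=2(\gamma+1)s^3$. Theorem \ref{thm:net} now applies with $t=O(\varepsilon^{-1}\log(\gamma+1))$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:surf}]
Let $Z$ be the set given by Lemma \ref{lem:cover}. Every vertex of $D$ is within distance $\ell-1$ of the element $z\in Z$ to which it is assigned. As in \cite{AKSZ,PZ}, we observe that if $x-1$, $x$ and $x+1$ all lie in the cell of $z$, then $d(\cdot,z)$ cannot have a local maximum at $x$. Otherwise there would be two different paths from $x$ to $z$ of total length at most $2\ell-2$.

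It follows that $D$ does not lie in a single cell. It also follows that along an arc inside a cell, the distance to $z$ first decreases and then increases, by one at each step. Such an arc has at most $2\ell-1$ vertices. By Lemma \ref{lem:euler},
\[
2m\le(2\gamma+2|Z|-2)(2\ell-1),
\]
and so $m\le\bigl(2\gamma+O(\sqrt\gamma\,\log(\gamma+1))\bigr)\ell$.
\end{proof}

\subsection*{Concluding remarks and open questions}

Theorem \ref{thm:exact} closes the extremal problem in the plane. We have not addressed the further problem, raised in \cite{PZ}, of characterizing all $\ell$-maximal plane graphs. On other surfaces, our bounds differ in the lower order terms.

\begin{quest}
Is there an absolute constant $K$ such that $\fm(\ell,\Sigma)\le(2\gamma+K)\ell$ for every surface $\Sigma$ of Euler genus $\gamma$?
\end{quest}

Lemma \ref{lem:chords} depends on planarity, so exact results on other surfaces seem to need a different tool.

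\begin{quest}
Does $\fm(\ell,\Sigma)/\ell$ converge for every fixed $\Sigma$? What is the limit for the projective plane and for the torus?
\end{quest}

\end{document}
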